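# Contagious McKean–Vlasov problems with common noise: singular limits are physical but need not be strong

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study conditional McKean–Vlasov equations on the half-line in which absorbed mass pushes the survivors towards the origin after a delay of order $\varepsilon$. For state- and measure-dependent coefficients, Hambly, Petronilia, Reisinger, Rigger and Søjmark showed that the solutions converge in law along subsequences, as $\varepsilon\to0$, to relaxed solutions of a singular equation whose jumps obey an upper bound. Under the same assumptions, we prove that every limit satisfies the physical jump condition exactly, at all times simultaneously. We then show that neither the relaxation nor the subsequence can be removed. For a smooth initial density and a $C^2$ loss-dependent correlation, the singular equation has no strong solution, and in a variant of this example the delayed systems do not converge in law. Without common noise we prove uniqueness, and convergence through blow-ups at the optimal rate $\sqrt\varepsilon$ for kernels with a first moment. This last result assumes an $H^1$ initial density if the volatility depends on the state.

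## 1 Introduction

Our subject is the vanishing-delay limit of the conditional McKean–Vlasov equation
$$
\begin{cases}
dX^\varepsilon_t=b(t,X^\varepsilon_t,\nu^\varepsilon_t)\,dt+\sigma(t,X^\varepsilon_t)\Big(\sqrt{1-\rho(t,\nu^\varepsilon_t)^2}\,dW_t+\rho(t,\nu^\varepsilon_t)\,dW^0_t\Big)-\alpha(t)\,d\mathfrak L^\varepsilon_t,\\
\tau^\varepsilon=\inf\{t\ge0:X^\varepsilon_t\le0\},\qquad \mathbf P^\varepsilon=\mathbb P[X^\varepsilon\in\cdot\mid W^0],\\
\nu^\varepsilon_t=\mathbb P[X^\varepsilon_t\in\cdot,\ \tau^\varepsilon>t\mid W^0],\qquad L^\varepsilon_t=1-\nu^\varepsilon_t(\mathbb R),\\
\mathfrak L^\varepsilon_t=\int_0^t\varepsilon^{-1}\kappa\big((t-s)/\varepsilon\big)L^\varepsilon_s\,ds .
\end{cases}\tag{1.1}
$$
Here $W$ is the idiosyncratic noise, $W^0$ is the common noise, and $\kappa$ is a probability density on $\mathbb R_+$. In the systemic risk model of [7], $X^\varepsilon$ is a distance to default and the loss $L^\varepsilon$ is the proportion of institutions that have failed. Removing the delay leads to
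$$
\begin{cases}
dX_t=b(t,X_t,\nu_t)\,dt+\sigma(t,X_t)\Big(\sqrt{1-\rho(t,\nu_t)^2}\,dW_t+\rho(t,\nu_t)\,dW^0_t\Big)-\alpha(t)\,dL_t,\\
\tau=\inf\{t\ge0:X_t\le0\},\qquad \mathbf P=\mathbb P[X\in\cdot\mid W^0,\mathbf P],\\
\nu_t=\mathbb P[X_t\in\cdot,\ \tau>t\mid W^0,\mathbf P],\qquad L_t=1-\nu_t(\mathbb R).
\end{cases}\tag{1.2}
$$
The loss in (1.2) can jump, and the equation does not determine by how much. The usual selection rule, which goes back to [3], is the *physical jump condition*
$$
\Delta L_t=\inf\{x\ge0:\nu_{t-}[0,\alpha(t)x]<x\}.\tag{1.3}
$$

Hambly, Petronilia, Reisinger, Rigger and Søjmark [6, Theorem 2.5] proved that $(\mathbf P^\varepsilon)$ is tight and that its limit points solve (1.2). They obtained the inequality "$\le$" in (1.3) at each fixed time, and left equality open. Their limits are *relaxed* solutions, meaning that $\mathbf P$ need not be a function of $W^0$. When $b,\sigma,\rho$ depend only on time and $\alpha$ is constant, they showed that the whole family converges almost surely to a strong physical solution [6, Theorem 3.8], extending the monotone method of [2]. We ask how much of this stronger conclusion holds for general coefficients.

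Ledger and Søjmark [9] proved the lower bound in (1.3) for coefficients $b(t,x)$, $\sigma(t)$, $\rho(t)$ and constant $\alpha$. In [10] they established (1.3) pathwise for the minimal solution with constant coefficients, and in [8] they proved uniqueness when the feedback is weak. For constant coefficients and $\rho=0$, equation (1.2) is the supercooled Stefan problem. Uniqueness of its physical solutions is proved in [4, 12, 11, 1] under conditions on the initial density or on the behaviour near time zero, and quantitative stability is studied in [14]. For that problem, [6, Section 4] gives rates of convergence for (1.1) before the first blow-up.

Our contributions are as follows.

- In Section 2 we prove, under the assumptions of [6, Theorem 2.5], that every limit point almost surely satisfies (1.3) at all times (Theorem 2.4). A statement for all times is needed because the common noise makes the jump times random.
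- In Section 3 we show that, under these assumptions, (1.2) may have no strong solution, so that no subsequence of (1.1) converges in probability (Theorem 3.1). We also show that (1.1) may fail to converge in law, and that physical solutions need not be unique in law (Theorem 3.2).
- In Section 4 we take $\rho\equiv0$ and keep general $b(t,x,\nu)$, $\sigma(t,x)$ and $\alpha(t)$. We prove uniqueness of physical solutions and convergence of the whole family, with a sharp rate that holds through blow-ups (Theorem 4.1). If $\sigma$ depends on $x$, this needs one derivative of the initial density.

## 2 Physical limits of smoothed feedback systems

Fix $T>0$. All statements concern the interval $[0,T)$. The letters $c,C$ denote positive constants that may change from line to line.

**Definition 2.1 (Relaxed solutions).** A *relaxed solution* of (1.2) is defined on a space with a filtration $(\mathcal F_t)$ satisfying the usual conditions. It consists of an $(\mathcal F_t)$-Brownian motion $(W,W^0)$, an $\mathcal F_0$-measurable $X_{0-}$ with law $\nu_{0-}$, a random measure $\mathbf P$ on path space, and adapted càdlàg processes $X,\nu$ satisfying (1.2) with $L_{0-}=0$. We require that $\mathbb E\sup_tX_t^2<\infty$, and that $X_{0-}$, $W$ and $\mathcal G:=\sigma(W^0,\mathbf P)$ are independent. The solution is *strong* if $\mathbf P$ is $W^0$-measurable. It is *physical* if, almost surely, (1.3) holds for all $t\in[0,T)$.

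We write $\mathbb P^0$ and $\mathbb E^0$ for conditioning on $\mathcal G$. For sub-probability measures, let $d_0(\mu,\tilde\mu)$ be the supremum of $|\langle\mu-\tilde\mu,\psi\rangle|$ over 1-Lipschitz $\psi$ with $|\psi(0)|\le1$. Define $d_1$ in the same way with $\|\psi\|_\infty\le1$. The following is [6, Assumption 2.2], and it is in force throughout.

**Assumption 2.2.** The coefficients are measurable and satisfy:

1. $b(t,\cdot,\mu)\in C^2$ with $|\partial_xb|+|\partial_{xx}b|\le C$. With $w=1+|x|+\langle\mu,|\cdot|\rangle$, we have $|b(t,x,\mu)|\le Cw$ and $|b(t,x,\mu)-b(t,x,\tilde\mu)|\le Cw\,d_0(\mu,\tilde\mu)$.
2. $\sigma\in C^{1,2}$ has bounded derivatives, and $c\le\sigma\le C$.
3. $0\le\rho\le1-c$ and $|\rho(t,\mu)-\rho(t,\tilde\mu)|\le C(1+\langle\mu,|\cdot|\rangle)\,d_1(\mu,\tilde\mu)$.
4. $\alpha\in C^1$ is non-negative and non-decreasing.
5. $\nu_{0-}$ is sub-Gaussian and has a density $V$ on $(0,\infty)$ with $(1+x)V\in L^2$.
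6. $\kappa\in W^{1,1}(\mathbb R_+)$ is a probability density with $\kappa(0)=0$.

We use the following known results.

**Theorem 2.3 ([7], [6]).**

(i) Equation (1.1) has a unique solution on every horizon, $L^\varepsilon$ is continuous, and $\sup_\varepsilon\mathbb E\sup_t|X^\varepsilon_t|^p<\infty$ for all $p\geq1$.

(ii) Every sequence $\varepsilon_n\to0$ has a subsequence along which $(\mathbf P^{\varepsilon_n},W^0)$ converges in law to the pair $(\mathbf P,W^0)$ of a relaxed solution. Here paths are extended to $[-1,T+1]$ as in [6] and carry the $M_1$ topology.

(iii) Realise this convergence almost surely by Skorokhod's theorem. Then almost surely, for all but countably many $s\in(0,T)$, we have $L^{\varepsilon_n}_s\to L_s$, $\mathfrak L^{\varepsilon_n}_s\to L_s$, and $\nu^{\varepsilon_n}_s\to\nu_s$ weakly.

For (i) see [7, Theorems 2.4, 2.6, 2.7] and [6, Proposition 2.8]. Part (ii) is [6, Theorem 2.5], and (iii) is [6, Lemma 2.13, Corollary 2.14, Lemma A.4]. We call the solutions in (ii) *limit points*.

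**Theorem 2.4 (Limit points are physical).** Every limit point of (1.1) is a physical solution of (1.2). In particular, physical solutions exist under Assumption 2.2.

### 2.1 The upper bound at all times

The argument is a pathwise form of those in [3] and [6, Lemmas A.7–A.9].

**Proposition 2.5.** For a limit point, almost surely, $\nu_{t-}[0,\alpha(t)x]\ge x$ for all $t<T$ and $0<x<\Delta L_t$.

*Proof.* Write $n$ for $\varepsilon_n$ and put $Y^n=X^n+\int_0^\cdot\alpha\,d\mathfrak L^n$. By Theorem 2.3(i) and Kolmogorov's criterion, the $\frac13$-Hölder seminorm of $Y^n$ is bounded in $L^1$. Its conditional expectation $H_n$ is a function of $\mathbf P^n$, so it is defined on the space of Theorem 2.3(iii). By Fatou's lemma, $\liminf H_n<\infty$ almost surely. Fix an outcome for which this and Theorem 2.3(iii) hold, and pass to a subsequence along which $H_n$ is bounded.

Let $0<x<\Delta L_t$. Choose $s<t<s'$ at which the convergences in (iii) hold, and set $h=s'-s$. If $t=0$, take $s=0$, where $L^n_0=0$ and $\nu^n_0=\nu_{0-}$. For large $n$, continuity gives $r_n\in(s,s')$ with $L^n_{r_n}-L^n_s=x$. Since $\mathfrak L^n\le L^n$,
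$$
\int_s^{r_n}\alpha\,d\mathfrak L^n\le\alpha(s')\,(x+L^n_s-\mathfrak L^n_s)=\alpha(s')x+o(1).
$$
A particle absorbed in $(s,r_n]$ was within this distance plus $h^{1/6}$ of the origin at time $s$, unless $Y^n$ oscillates by more than $h^{1/6}$ on $[s,s']$. Markov's inequality therefore gives
$$
x\le\nu^n_s\big[0,\alpha(s')x+h^{1/6}+o(1)\big]+H_nh^{1/6}.
$$
Let $n\to\infty$, and then $s\uparrow t$ and $s'\downarrow t$, using the Portmanteau theorem for closed sets each time. ∎

### 2.2 Stability after a jump

As in [9, Proposition 3.5], we show that an unstable state contradicts the right-continuity of $L$. The difficulty here is that the noise felt by a particle depends on its position. We handle it by expanding the stochastic flow around the moving barrier, with an error of order $h$ over a time $h$.

**Proposition 2.6.** For every relaxed solution, almost surely,
$$
\inf\{x\ge0:\nu_t[0,\alpha(t)x]<x\}=0\qquad\text{for all }t<T.
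$$

*Proof.* Suppose not. The claim holds whenever $\alpha(t)=0$, because $\nu_t\{0\}=0$. By the optional section theorem, there are $y_0\in(0,1]$ and a stopping time $\theta$ of the augmented filtration of $(W^0,\nu)$ with the following properties: $\theta$ is finite with positive probability, and on $\{\theta<\infty\}$,
$$
\theta<T-y_0,\qquad\alpha(\theta)\,\nu_\theta(0,y]\ge y\quad\text{for }0\le y\le y_0.\tag{2.1}
$$
We work under $\mathbb P(\cdot\mid\theta<\infty)$ and restart both Brownian motions at $\theta$. Set $\rho_t=\rho(\theta+t,\nu_{\theta+t})$ and
$$
\Lambda_t=\int_{(\theta,\theta+t]}\alpha\,dL,\qquad\hat\sigma_t(y)=\sigma(\theta+t,y-\Lambda_t),\qquad\hat b_t(y)=b(\theta+t,y-\Lambda_t,\nu_{\theta+t}).
$$
By right-continuity, $\Lambda_h\to0$ almost surely as $h\downarrow0$. Let $h\le y_0$.

*Step 1: Expansion of the flow.* Let $dB=\sqrt{1-\rho_t^2}\,dW+\rho_t\,dW^0$. Let $Y(y)$ solve $dY=\hat b(Y)\,dt+\hat\sigma(Y)\,dB$ with $Y_0(y)=y$, so that $X_{\theta+t}=Y_t(X_\theta)-\Lambda_t$. Write
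$$
Y_t(y)=y+N_t(y)+U_t(y),\qquad N_t(y)=\int_0^t\hat\sigma_r(y)\,dB_r.
$$
Let $\|\cdot\|$ be the $L^2$ norm of the supremum over $t\le h$. For $y,y'\in[0,1]$ put $d=y-y'$ and $D=Y(y)-Y(y')$. Doob's and Gronwall's inequalities give $\|Y(y)-y\|\le C\sqrt h$ and $\|D-d\|\le C|d|\sqrt h$. Since $\hat\sigma$ has two bounded derivatives,
$$
\big|\hat\sigma(Y(y))-\hat\sigma(Y(y'))-\hat\sigma(y)+\hat\sigma(y')\big|\le C|D-d|+C|d|\,|Y(y')-y'|.
$$
Hence $\|U(0)\|\le Ch$ and $\|U(y)-U(y')\|\le C|d|h$. The same bounds, with $\sqrt h$ in place of $h$, hold for $N$ and for $\partial_yN=\int\partial_y\hat\sigma\,dB$. Taking suprema over $t\le h$ and $y\in[0,1]$, define
$$
U^*=\sup|U|,\qquad\Gamma=\sup\big(|N|+|\partial_yN|\big),\qquad\mathcal E=2U^*+4\Gamma^2/y_0.
$$
Kolmogorov's criterion in $y$ gives $\mathbb E\,\mathcal E\le Ch$.

*Step 2: Counting absorbed particles.* On the event $\{\Lambda_h\le y_0/2\}\in\mathcal G$, set $\eta_t=\Lambda_t-N_t(\Lambda_t)-\mathcal E$. If $\Gamma>y_0/2$, then $\eta_t\le0$. Otherwise $\eta_t\le y_0$, and for $y=\eta_t-r>0$ with $r\ge0$,
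$$
Y_t(y)-\Lambda_t\le-r-\mathcal E+\Gamma(\Gamma+\mathcal E+r)+U^*\le0.
$$
So every surviving particle with $X_\theta\le\eta_t$ is absorbed by time $\theta+t$.

Given $\nu$, the equation for $X$ has Lipschitz coefficients. Thus $X_{\cdot\wedge\theta}$ is determined by $\mathcal G$, $X_{0-}$ and the idiosyncratic noise before $\theta$, and it is independent of $\eta$ given $\mathcal G$. By (2.1) and the monotonicity of $\alpha$, for $s\le t\le h$,
$$
\Lambda_t\ge\alpha(\theta)(L_{\theta+t}-L_\theta)\ge\mathbb E^0[\eta_s\vee\eta_t]=\mathbb E^0\eta_t+\mathbb E^0(\eta_s-\eta_t)^+.\tag{2.2}
$$
Split $N=Z+G$ into its $dW^0$ and $dW$ parts. The field $Z$ is $\mathcal G$-measurable. Given $\mathcal G$, the field $G$ is centred Gaussian, and $G_t(\Lambda_t)-G_s(\Lambda_s)$ has variance at least $c(t-s)$. With $e=\mathbb E^0\mathcal E$, inequality (2.2) yields
$$
Z_t(\Lambda_t)\ge-e,\qquad c\sqrt{t-s}\le\Lambda_t-\Lambda_s+e+3\sup_{r\le h}|Z_r(\Lambda_r)|.\tag{2.3}
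$$

*Step 3: The common noise is of order $h$.* For $M\ge1$ let
$$
\zeta=h\wedge\inf\Big\{t:\int_0^t\rho_r^2\,dr\ge M^4h^2\Big\},\qquad Z^*=\sup_{t\le\zeta,\ y\in[0,1]}\big(|Z|+|\partial_yZ|\big).
$$
As in Step 1, $\mathbb EZ^*\le CM^2h$. So $e\le Mh$ and $Z^*\le M^3h$ outside an event of probability $C/M$. If also $\Lambda_h\le M^{-2}\wedge(y_0/2)$, the first part of (2.3) gives $Z_t(0)\ge-2Mh$ for $t\le\zeta$.

On $\{\zeta<h\}$ the martingale $Z(0)$ has quadratic variation at least $cM^4h^2$ at time $\zeta$. By the Dubins–Schwarz theorem and the reflection principle, the probability that this happens while $Z(0)$ stays above $-2Mh$ is at most $C/M$.

Fix $M$ large. For all small $h$, with probability at least $\frac12$, we then have $\zeta=h$ and
$$
c\sqrt{t-s}\le\Lambda_t-\Lambda_s+4M^3h\qquad(s\le t\le h).
$$
Take $h=M^{-8}/k$ with $k\in\mathbb N$, and sum over $k$ consecutive intervals of length $h/k=M^8h^2$. This gives $\Lambda_h\ge M^{-8}(cM^4-4M^3)$, which is positive and independent of $k$. Letting $k\to\infty$ contradicts $\Lambda_h\to0$. ∎

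*Proof of Theorem 2.4.* Proposition 2.5 gives "$\le$" in (1.3). Since $X_t=X_{t-}-\alpha(t)\Delta L_t$, we have
$$
\nu_{t-}[0,\alpha(t)(\Delta L_t+x)]=\Delta L_t+\nu_t[0,\alpha(t)x]\qquad(x\ge0).
$$
By Proposition 2.6, the right side is less than $\Delta L_t+x$ for arbitrarily small $x>0$. This gives "$\ge$". ∎

## 3 Failure of stronger modes of convergence

Throughout this section $b=0$, $\sigma=1$ and $\alpha=1$. We fix a smooth, compactly supported probability density $V$ on $[0,\infty)$ with $V<1$ on $(0,\infty)$, whose distribution function satisfies
$$
F_0(x)=x-x^{23}\qquad\text{for small }x\ge0.
$$
The exponent is not optimised. The correlation depends on the loss, as in [5]:
$$
\rho(t,\mu)=R\big(t,1-\mu(\mathbb R)\big).
$$
Call $R$ *admissible* if it is measurable, takes values in $[0,\frac12]$, and is Lipschitz in its second variable uniformly in $t$. Assumption 2.2 then holds.

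**Theorem 3.1 (No strong solution).** There is an admissible $R\in C^2[0,1]$, independent of time, such that no relaxed solution of (1.2) has a $W^0$-measurable loss. Consequently, for every kernel and every sequence $\varepsilon_n\to0$, the losses $L^{\varepsilon_n}$ driven by the same $W^0$ fail to converge in probability in $L^1(0,T)$.

**Theorem 3.2 (No convergence in law).** For every kernel there is an admissible $R$ such that (1.1) has two limit points whose losses have different laws. In particular, physical solutions are not unique in law.

**Remark 3.3.** The examples lie exactly at the edge of the weak feedback regime of [8]. With $Z$ and $B$ as defined below, a solution with constant $\alpha$ satisfies $L_t=\mathbb E^0F_0(\sup_{s\le t}(\alpha L_s-Z_s-B_s))$. Two solutions with the same noises therefore satisfy
$$
(1-\alpha)\sup_{s\le t}|L_s-\tilde L_s|\le\sup_{s\le t}|Z_s-\tilde Z_s|+\mathbb E^0\sup_{s\le t}|B_s-\tilde B_s|.
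$$
For any $\alpha<1$, Doob's and Gronwall's inequalities then give pathwise uniqueness. The examples also use a correlation that vanishes at zero loss. We do not decide whether these failures can occur when $\rho$ is bounded away from zero.

As in Tsirelson's example [13], the extra randomness enters through infinitely many scales accumulating at time zero. Here the common noise acts only while the loss crosses certain narrow intervals. The noise received in one crossing determines when the next crossing happens, and hence which increments of $W^0$ are used next.

### 3.1 Passage times of the loss

For a relaxed solution write $X=X_{0-}+B+Z-L$, where
$$
Z_t=\int_0^tR(s,L_s)\,dW^0_s,\qquad B_t=\int_0^t\sqrt{1-R(s,L_s)^2}\,dW_s.
$$
Given $\mathcal G$, the process $B$ is a Gaussian martingale with variance at most $t$, independent of $X_{0-}$. Hence $\nu_t(I)$ and $\nu_{t-}(I)$ are less than $|I|$ for every interval $I$ of positive length. Since $\Delta L_t=\nu_{t-}[0,\Delta L_t]$, the loss is continuous and $L_0=0$. Put $\theta(\ell)=\inf\{t:L_t\ge\ell\}\wedge T$.

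The next proof uses an exponential test function, a device also used for the supercooled Stefan problem in [1].

**Lemma 3.4.** Suppose that $R(t,x)\le x^{12}$ for all $t,x$. For all small $\ell$, with probability at least $1-2\ell$, we have $\theta(\ell)\le\ell^{24}$ and
$$
|Z_t|\le\ell^{23.5},\qquad\Big|t-\frac{L_t^{24}}{12}-2\int_0^tZ_s\,dL_s\Big|\le C\ell^{29}\qquad\text{for all }t\le\theta(\ell).\tag{3.1}
$$
The constants depend only on $V$ and $T$. If $R\equiv0$, the conclusion holds almost surely.

*Proof.* Set $\vartheta=\theta(\ell)\wedge\ell^{24}$ and $h=\ell^6$. The function $H_t(x)=x-\nu_t(0,x]$ is non-decreasing, with $0\le H_t(x)\le x$. Define
$$
P_t=\frac1h\langle\nu_t,e^{-\cdot/h}\rangle\in[0,1],\qquad Q_t=h(1-P_t)=\int_0^\infty\frac1he^{-x/h}H_t(x)\,dx,\qquad M_t=\int_0^tP_s\,dZ_s.
$$
Both $Z$ and $M$ have quadratic variation at most $\ell^{48}$ at time $\vartheta$. By Doob's inequality, with probability at least $1-2\ell$ both are bounded by $\ell^{23.5}$ on $[0,\vartheta]$. Work on this event, and let $t\le\vartheta$.

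For $\ell^{11}\le x\le\ell$ we have
$$
L_t+\nu_t(0,x]=\mathbb E^0F_0(x+L_t-Z_t-B_t)+\mathbb P^0(\tau\le t,\ X_t>x).
$$
The event $\{\sup_{s\le t}|B_s|>\ell^{11}/4\}$ has conditional probability $O(e^{-c/\ell^2})$. Off this event, $X$ cannot rise from $0$ to $x$, and the argument of $F_0$ lies in $[0,3\ell]$. Using $\mathbb E^0B_t=0$, we get
$$
H_t(x)=Z_t+L_t^{23}+O(\ell^{22}x)\qquad(\ell^{11}\le x\le\ell).
$$
By monotonicity, $H_t=O(\ell^{23})$ on $[0,\ell^{11}]$, an interval of weight at most $\ell^5$ in the integral for $Q_t$. The region $x>\ell$ contributes an exponentially small amount. Therefore
$$
Q_t=Z_t+L_t^{23}+O(\ell^{28}).\tag{3.2}
$$

Now $\mathbb E^0e^{-X_{t\wedge\tau}/h}=L_t+hP_t$. Itô's formula and conditioning give $dL-dQ=P\,(dt/(2h)-dZ+dL)$, that is,
$$
(1-Q_t/h)\,dt=2Q_t\,dL_t-2h\,dQ_t+2h\,dM_t.
$$
Integrating and inserting (3.2) gives (3.1) for $t\le\vartheta$. In particular $\vartheta\le\ell^{24}/12+O(\ell^{24.5})<\ell^{24}$, so $\vartheta=\theta(\ell)$. ∎

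### 3.2 Construction of the correlation

Let $\ell_n=2^{-n^2}$. Choose points $a_n\in[\ell_n,2\ell_n]$, Borel sets $G_n\subset[0,T]$, which we call *gates*, and an integer $n_0\ge1$. Fix a non-zero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$, and set
$$
R_n(x)=\ell_n^{12}\,\chi\Big(\frac{x-a_n}{\ell_n^5}\Big),\qquad R(t,x)=\sum_{n>n_0}\mathbf 1_{G_n}(t)R_n(x).\tag{3.3}
$$
The functions $R_n$ are supported in the disjoint intervals $J_n=[a_n,a_n+\ell_n^5]$, and $\|R_n\|_{C^2}\le C\ell_n^2$. So $R$ is admissible and $R(t,x)\le x^{12}$.

The loss crosses $J_n$ during the *window* $[S_n,S_n']$, where $S_n=\theta(a_n)$ and $S_n'=\theta(a_n+\ell_n^5)$. Between windows, $Z$ is constant. Define
$$
\zeta_n=\frac{Z_{S_n'}}{\ell_n^{26}},\qquad K_n=\frac1{\ell_n^{26}}\int_{S_n}^{S_n'}R_n(L_t)\,dW^0_t,
$$
$$
t_n=\frac{a_n^{24}}{12},\qquad T_n=(3\ell_n)^{24},\qquad D_n=2a_n\ell_{n+1}^{26}.
$$
Note that $\ell_n^{28}/D_n\le2^{-n^2+52n+26}$.

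**Lemma 3.5.** The following hold for all large $n$, uniformly in the choices above and in the relaxed solution.

(i) On an event $\Omega_n$ of probability at least $1-Cn^{-2}$, we have $S_n'\le T_n$, $|\zeta_{n+1}|\le n$, and
$$
\Big|\frac{t-t_n}{D_n}-\zeta_{n+1}\Big|\le2^{-n}\qquad\text{for all }t\in[S_n,S_n'].\tag{3.4}
$$

(ii) If $\xi$ is $\mathcal F_{S_n}$-measurable and $\eta\ge2^{-n}$, then $\mathbb P(|K_n-\xi|\le\eta)\le C\eta$.

*Proof.* Outside an event of probability $C\ell_n$, Lemma 3.4 holds with $\ell=3\ell_m$ for every $m\ge n$. Then
$$
\theta(x)-\theta(a_m)=\frac{x^{24}-a_m^{24}}{12}+O(\ell_m^{28.5})\qquad(x\in J_m).
$$
By Fubini's theorem,
$$
\int_{S_m}^{S_m'}R_m(L_t)^2\,dt=-\int_{J_m}(R_m^2)'(x)\,\theta(x)\,dx=v_m+O(\ell_m^{52.5}),\tag{3.5}
$$
where $v_m=2\int R_m(x)^2x^{23}\,dx$ is deterministic and comparable to $\ell_m^{52}$.

Summing (3.5) gives $\langle Z\rangle_{S'_{n+1}}\le C\ell_{n+1}^{52}$. By stopping and Doob's inequality, $|Z|\le n\ell_{n+1}^{26}$ on $[0,S'_{n+1}]$ outside a further event of probability $Cn^{-2}$. Since $Z$ is constant on $[S'_{n+1},S_n]$, estimate (3.1) gives
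$$
t=t_n+2a_nZ_{S'_{n+1}}+O\big(n\ell_{n+1}^{27}+\ell_n^{28}\big)\qquad(t\in[S_n,S_n']).
$$
Dividing by $D_n$ and using $\ell_{n+1}/\ell_n=2^{-2n-1}$ proves (i).

For (ii), the Dubins–Schwarz theorem gives $K_n=\beta(q)$, where $\beta$ is a Brownian motion independent of $\mathcal F_{S_n}$. By (3.5), outside an event of probability $C\ell_n$, the time $q$ is within $C\ell_n^{1/2}$ of the constant $q_n=v_n\ell_n^{-52}\ge c$. Hence $|K_n-\beta(q_n)|\le\ell_n^{1/8}$ outside an event of probability $C\ell_n^{1/4}$. The variable $\beta(q_n)$ has a bounded density and is independent of $\xi$, which proves (ii). ∎

### 3.3 Non-existence of strong solutions

*Proof of Theorem 3.1.* Take $a_n=\ell_n$, $G_n=[0,T]$ and $n_0=1$. Then $R\in C^2$, and
$$
\zeta_n=\ell_n^{-26}Z_{S_n}+K_n.\tag{3.6}
$$
Suppose a relaxed solution has $L=\Psi(W^0)$. The increments of $W^0$ after $t$ are independent of $\mathcal F_t$, so $L$ is adapted to the augmented filtration of $W^0$. Applying $\Psi$ to any Brownian motion, and adjoining an independent pair $(X_{0-},W)$, therefore gives another solution.

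For large $N$, let $\tilde W^0$ be independent of $W^0$ on $[0,T_N]$ and have the same increments as $W^0$ afterwards. Both are Brownian motions in their joint filtration. Lemma 3.5 applies in that filtration to $L$ and to $\tilde L=\Psi(\tilde W^0)$. Let
$$
A_n=\{|\zeta_n-\tilde\zeta_n|\le4\cdot2^{-n}\}.
$$

On $\tilde\Omega_N$, the variable $\tilde\zeta_N$ equals $\ell_N^{-26}\tilde Z_{\tilde S_N'\wedge T_N}$, which is independent of $W^0$. Hence (3.6) and Lemma 3.5 give $\mathbb P(A_N)\le CN^{-2}$.

Now let $n<N$ be large. On $(\Omega_n\cap\tilde\Omega_n)\setminus A_{n+1}$, estimate (3.4) shows that the windows $[S_n,S_n']$ and $[\tilde S_n,\tilde S_n']$ are disjoint. On $\{S_n'<\tilde S_n\}$, the variable $\zeta_n$ is known at time $\tilde S_n$. Lemma 3.5(ii) for $\tilde L$ then gives
$$
\mathbb P(A_n\cap\{S_n'<\tilde S_n\})\le C2^{-n},
$$
and the same holds with the two solutions exchanged. Thus $\mathbb P(A_n)\le\mathbb P(A_{n+1})+Cn^{-2}$. Summing, we find a fixed $m$ such that
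$$
\mathbb P(A_m)\le\tfrac12\qquad\text{for all }N>m.
$$

On the other hand, $\tilde W^0\to W^0$ uniformly, in probability, as $N\to\infty$, and both have the Wiener law. The variables $\zeta_m$ and $\tilde\zeta_m$ are the same measurable function of these two paths. By Lusin's theorem $\tilde\zeta_m\to\zeta_m$ in probability, so $\mathbb P(A_m)\to1$. This is a contradiction.

Finally, if $L^{\varepsilon_n}$ converged in probability, the limit would be $W^0$-measurable. By Theorem 2.3, its joint law with $W^0$ would be that of a relaxed solution, which we have excluded. ∎

### 3.4 Distinct limit points

*Proof of Theorem 3.2. Step 1: Choice of the points $a_n$.* Let $\bar L^\varepsilon$ be the deterministic loss of (1.1) for $R\equiv0$. By [6, Theorem 3.8], or by Theorem 4.1 below, it converges to a deterministic solution $\bar L$. The limit is continuous and the functions are monotone. So we can choose $\varepsilon_j\downarrow0$ with $|\bar L^{\varepsilon_j}-\bar L|\le\ell_j^5$ on $[0,T/2]$. Define the intervals
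$$
O_n=[t_n-n^{-2}D_n,\ t_n+n^{-2}D_n],\qquad I_{n,j}=\{t:\bar L^{\varepsilon_j}_t\in J_n\}.
$$
By Lemma 3.4, $\bar L_t$ is within $\ell_n^5$ of $J_n$ only when $|t-t_n|\le C\ell_n^{28}$. Thus for large $n$, whatever $a_n$ is, $\bar L$ crosses $J_n$ during $O_n$, and $I_{n,j}\subset O_n$ for all $j\ge n$.

By Fubini's theorem, the average of $|I_{n,j}\cap[0,T_n]|$ over $a_n\in[\ell_n,2\ell_n]$ is at most $T_n\ell_n^4$. We can therefore fix $a_n$ so that, for large $n$,
$$
\sum_{j<n}|I_{n,j}\cap[0,T_n]|\le Cn\ell_n^{28}\le2^{-n}D_n.\tag{3.7}
$$

*Step 2: Two kinds of gate.* Let $E_n=[0,T]\setminus(O_n\cup\bigcup_{j<n}I_{n,j})$. For large $n$ this set misses every $I_{n,j}$. For $\mathcal M\subset\{n>n_0\}$, let $R^{\mathcal M}$ be given by (3.3) with
$$
G_n=O_n\quad(n\in\mathcal M),\qquad G_n=E_n\quad(n\notin\mathcal M).
$$
Say that stage $n$ has *sign* $+$ if its window lies in the interior of $O_n$, and *sign* $-$ if its window lies in $E_n$. If stage $n+1$ has a sign, one of two cases occurs.

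- Its window misses $G_{n+1}$. Then $Z$ does not move during that window, so $|\zeta_{n+1}|\le(n+1)(\ell_{n+2}/\ell_{n+1})^{26}\le2^{-n}$ on $\Omega_{n+1}$. By (3.4), stage $n$ has sign $+$ on $\Omega_n\cap\Omega_{n+1}$.
- Its window lies in $G_{n+1}$. Then (3.6) holds at index $n+1$. By (3.4) and (3.7), stage $n$ has sign $-$ on $\Omega_n$ unless $\zeta_{n+1}$ is within $2^{-n}$ of one of at most $n$ deterministic intervals of total length at most $2n^{-2}+2^{-n}$. By Lemma 3.5(ii), this has probability at most $Cn^{-2}$.

So, outside an event of probability $Cn^{-2}$, the sign passes unchanged from stage $n+1$ to stage $n$ if $n+1\notin\mathcal M$, and is reversed if $n+1\in\mathcal M$. Fix $n_0$ so large that all the above holds for $n\ge n_0$, and the exceptional probabilities, including those of the $\Omega_n^c$, sum to at most $\frac14$.

Write $O_{n_0}=[t_-,t_+]$ and $J_{n_0}=[x_*-2\gamma,x_*+2\gamma]$, and define
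$$
\Phi(L)=(x_*-L_{t_-})\wedge(L_{t_+}-x_*).
$$
If stage $n_0$ has sign $\pm$, then $\pm\Phi(L)\ge2\gamma$.

*Step 3: Finitely many reversals.* Let $\mathcal M$ be finite with largest element $m$, and let $L^\varepsilon$ be the loss of (1.1) for $R^{\mathcal M}$. We have $R^{\mathcal M}(t,\bar L^{\varepsilon_j}_t)=0$ until $\bar L^{\varepsilon_j}$ reaches $a_m$. By uniqueness for (1.1), $L^{\varepsilon_j}=\bar L^{\varepsilon_j}$ until then.

Any limit point $L$ along $(\varepsilon_j)$ therefore agrees with $\bar L$ up to $S_m$. It crosses $J_n$ during $O_n$ for each $n>m$, so $\zeta_{m+1}=0$ and stage $m$ has sign $+$ on $\Omega_m$. By Step 2, $(-1)^{|\mathcal M|}\Phi(L)\ge2\gamma$ with probability at least $\frac34$. Limit points are continuous, so the losses converge in law at the times $t_\pm$. Hence
$$
\mathbb P\big((-1)^{|\mathcal M|}\Phi(L^{\varepsilon_j})>\gamma\big)\ge\tfrac23\qquad\text{for all large }j.\tag{3.8}
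$$

*Step 4: Infinitely many reversals.* Since $F_0(x)\le x$,
$$
\bar L^\varepsilon_t\le\bar{\mathfrak L}^\varepsilon_t+\sqrt t\le\bar L^\varepsilon_t\int_0^{t/\varepsilon}\kappa(s)\,ds+\sqrt t.
$$
For fixed $\varepsilon$ this gives $\bar L^\varepsilon_t\le2\sqrt t$ at small times. As $2\sqrt{T_n}<a_n$ for large $n$, it follows that, for fixed $j$, $I_{n,j}\cap O_n=\emptyset$ for all large $n$.

Start with $m_1=n_0+1$. Given $\mathcal M_i=\{m_1<\dots<m_i\}$, choose $j_i\geq i$ so that (3.8) holds for $\mathcal M_i$ and $j_i$. Then choose $m_{i+1}>m_i$ so that $I_{n,j_i}\cap O_n=\emptyset$ for all $n\ge m_{i+1}$. Let $\mathcal M=\bigcup_i\mathcal M_i$.

For $n\ge m_{i+1}$, the loss for $(R^{\mathcal M_i},\varepsilon_{j_i})$ lies in $J_n$ only during $I_{n,j_i}$, which misses both $O_n$ and $E_n$. That solution therefore also solves (1.1) for $(R^{\mathcal M},\varepsilon_{j_i})$. So for $R=R^{\mathcal M}$,
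$$
\mathbb P\big((-1)^i\Phi(L^{\varepsilon_{j_i}})>\gamma\big)\ge\tfrac23\qquad\text{for every }i.
$$
Limit points along even $i$ satisfy $\mathbb P(\Phi\ge\gamma)\ge\frac23$, and those along odd $i$ satisfy $\mathbb P(\Phi\le-\gamma)\ge\frac23$. Their laws differ, and both are physical by Theorem 2.4. ∎

## 4 Rates of convergence without common noise

**Theorem 4.1.** Let $\rho\equiv0$. If $\sigma$ depends on $x$, assume also that $V$ is absolutely continuous on $(0,\infty)$ with $(1+x)V'\in L^2$. Then (1.2) has a unique physical solution, its flow $\nu$ is deterministic, and
$$
\int_0^T|L^\varepsilon_t-L_t|\,dt\le\int_0^Td_0(\nu^\varepsilon_t,\nu_t)\,dt\le C\Big(\int_0^\infty(\varepsilon s\wedge T)\,\kappa(s)\,ds\Big)^{1/2}.
$$
The right side tends to zero for every kernel. It is $O(\sqrt\varepsilon)$ if $\kappa$ has a first moment, and this order cannot be improved.

The drift need not be monotone in the measure, so we cannot assume that solutions are ordered. We use an $L^1$ estimate based on Kato's inequality, with the distance modified between the two free boundaries so that physical jumps cannot increase it.

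### 4.1 A stability estimate through jumps

By a *flow* we mean either the solution of (1.1) for some $\varepsilon$, or a physical solution of (1.2) with deterministic $\nu$. In the second case put $\mathfrak L=L$. By Gronwall's inequality, first moments are bounded uniformly over all flows.

Set $z_t=\alpha(t)\mathfrak L_t$ and $Y=X+z$. Then $Y$ is a continuous diffusion, absorbed at the non-decreasing barrier $z$. Its generator is $a\partial_{yy}+\beta\partial_y$, where
$$
a(t,y)=\tfrac12\sigma(t,y-z_t)^2,\qquad\beta(t,y)=b(t,y-z_t,\nu_t)+\alpha'(t)\mathfrak L_t.
$$
Let $u(t,\cdot)$ be the density of $Y_t$ on $\{\tau>t\}$, and let $F(t,y)=1-\int_y^\infty u(t,y')\,dy'$. By Lemma A.1, for almost every $t$ we have $u(t,\cdot)\in H^1(\mathbb R)$, and so $u(t,z_t)=0$. Apply Itô's formula to test functions that vanish up to the barrier. It shows that, for almost every $y$, the function $F(\cdot,y)$ is absolutely continuous while $z_t<y$, with
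$$
\partial_tF=(au)_y-\beta u.\tag{4.1}
$$

**Proposition 4.2.** Under the hypotheses of Theorem 4.1, any two flows satisfy
$$
\int_0^Td_0(\nu_t,\tilde\nu_t)\,dt\le C\Big(\int_0^T\delta_t\,dt\Big)^{1/2},\qquad\delta_t=(L_t-\mathfrak L_t)+(\tilde L_t-\tilde{\mathfrak L}_t).
$$

*Proof.* At each time, label the flows so that $z_t\le\tilde z_t$. Put $\phi=\tilde F-F$ and $g=y/\alpha(t)-F$, and define
$$
e(t,y)=\begin{cases}0,&y\le z_t,\\ g(t,y)^+,&z_t<y\le\tilde z_t,\\ |\phi(t,y)|,&y>\tilde z_t.\end{cases}
$$
The middle region is empty if $\alpha(t)=0$. For $\lambda\ge1$ set
$$
\omega(y)=1+e^{\lambda(\alpha(T)-y)},\qquad E(t)=\int_0^\infty\omega(y)\,e(t,y)\,dy,\qquad D_t=|\mathfrak L_t-\tilde{\mathfrak L}_t|.
$$
On $[0,\alpha(T)]$, which contains both barriers, $\omega'\le-\lambda\omega/2$. Constants depending on $\lambda$ are written $C_\lambda$. Integration by parts in the definition of $d_0$ gives
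$$
d_0(\nu_t,\tilde\nu_t)\le|L_t-\tilde L_t|+(\tilde z_t-z_t)+\int_{\tilde z_t}^\infty|\phi|\,dy\le CD_t+\delta_t+E(t).\tag{4.2}
$$

*Step 1: The jumps of $e$ are downward.* Fix $y>0$, and suppose that the barrier $\tilde z$ first reaches $[y,\infty)$ at time $s$. We claim that
$$
\tilde F(s-,y)\ge y/\alpha(s).\tag{4.3}
$$
For a delayed flow, $y/\alpha(s)=\tilde{\mathfrak L}_s\le\tilde L_s\le\tilde F(s-,y)$. For a physical flow, write $y=\alpha(s)(\tilde L_{s-}+x)$ with $0\le x\le\Delta\tilde L_s$. Then (1.3) gives $\tilde F(s-,y)=\tilde L_{s-}+\tilde\nu_{s-}[0,\alpha(s)x]\ge\tilde L_{s-}+x$.

By (4.3), $e(\cdot,y)$ does not increase when the first barrier reaches $y$. It drops to zero when the second does. It is absolutely continuous at other times, and $e(0-,y)=0$. Hence
$$
E(t)\le\int_0^t\int_0^\infty\omega\,\partial_se\,dy\,ds,\tag{4.4}
$$
where $\partial_se$ is the pointwise derivative. It is integrable by Lemma A.1.

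*Step 2: The derivative.* Fix $t$ with $u,\tilde u\in H^1$ and $\alpha=\alpha(t)>0$. By (4.1),
$$
\begin{aligned}
\partial_t\phi&=(a\phi_y)_y-\beta\phi_y+\big[((\tilde a-a)\tilde u)_y-(\tilde\beta-\beta)\tilde u\big]&&\text{on }(\tilde z,\infty),\\
\partial_tg&=(ag_y)_y-\beta g_y+\big[\alpha^{-1}(\beta-a_y-\alpha'y/\alpha)\big]&&\text{on }(z,\tilde z).
\end{aligned}
$$
Put $I=\alpha^{-1}\int_z^{\tilde z}\omega\,dy$, so that $I\ge\omega(\tilde z)D\ge D$.

We have $|\tilde a-a|+|(\tilde a-a)_y|\le CD$ and $|\tilde\beta-\beta|\le CD+C(1+y)d_0(\nu,\tilde\nu)$. If $\sigma$ does not depend on $x$, then $\tilde a=a$. Otherwise $\|\tilde u_y\|_{L^1}\le C$ by Lemma A.1. Also $y/\alpha\le1$ on $(z,\tilde z)$. By (4.2), the two bracketed terms contribute to $\int\omega\,\partial_te\,dy$ at most
$$
C\omega(\tilde z)\big(D+d_0(\nu,\tilde\nu)\big)+CI\le CI+C_\lambda(E+\delta).
$$

With $A=a\omega$ and $m=a\omega'+\beta\omega$, the remaining contribution is $Q_1+Q_2-\int_z^\infty m\,e_y\,dy$, where
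$$
Q_1=\int_{\tilde z}^\infty\operatorname{sgn}(\phi)(A\phi_y)_y\,dy,\qquad Q_2=\int_z^{\tilde z}\mathbf 1_{\{g>0\}}(Ag_y)_y\,dy.
$$
For large $\lambda$, both $A_y$ and $m$ are at most $-c\lambda\omega$ on $[0,\alpha(T)]$. Since $F(z)=L$ and $\tilde F(\tilde z)=\tilde L$,
$$
-\delta\le g(z)\le0,\qquad\phi(\tilde z)-\delta\le g(\tilde z)\le\phi(\tilde z).\tag{4.5}
$$
Integrating by parts on each side of $\tilde z$ therefore gives
$$
-\int_z^\infty m\,e_y\,dy=\int_z^\infty m_y\,e\,dy+m(\tilde z)\big(|\phi(\tilde z)|-g(\tilde z)^+\big)\le C_\lambda E.
$$
With $K=1+\|u\|_{H^1}+\|\tilde u\|_{H^1}$, Lemma A.2 gives
$$
Q_1+Q_2\le\frac{A(\tilde z)-A(z)}\alpha+C_\lambda K\sqrt\delta\le-c\lambda I+C_\lambda K\sqrt\delta.
$$
Fixing $\lambda$ large, we conclude that
$$
\int_0^\infty\omega\,\partial_te\,dy\le-D+C\big(E+K\sqrt\delta\big).\tag{4.6}
$$

If $\alpha(t)=0$, then $z=\tilde z=0$, and $Q_1\le0$ by (A.1). The boundary term in the integration by parts is $m(0)|\phi(0)|\le-c\lambda\omega(0)(D-\delta)$. It absorbs the error $C\omega(0)D$, so (4.6) still holds.

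*Step 3: Conclusion.* By (4.4), (4.6) and Gronwall's inequality,
$$
\sup_{t<T}E(t)+\int_0^TD_t\,dt\le C\int_0^TK_t\sqrt{\delta_t}\,dt.
$$
Lemma A.1 bounds $K$ in $L^2(0,T)$. The Cauchy–Schwarz inequality and (4.2) finish the proof. ∎

### 4.2 Convergence and optimality

*Proof of Theorem 4.1.* A physical solution exists by Theorem 2.4. Since $\rho\equiv0$, conditioning any physical solution on $\mathcal G$ gives a flow almost surely. Proposition 4.2 with $\delta=0$, together with right-continuity, shows that there is only one physical flow. So $\nu$ is deterministic and unique, and it determines $X$. The rate follows from Proposition 4.2 and
$$
\int_0^T(L^\varepsilon_t-\mathfrak L^\varepsilon_t)\,dt=\int_0^\infty\kappa(s)\int_0^T(L^\varepsilon_t-L^\varepsilon_{t-\varepsilon s})\,dt\,ds\le\int_0^\infty(\varepsilon s\wedge T)\,\kappa(s)\,ds,
$$
where $L^\varepsilon=0$ at negative times.

For optimality take $b=0$, $\sigma=\alpha=1$ and $V=\mathbf 1_{[0,1]}$. By (1.3), the physical loss is identically $1$. Drop the superscript $\varepsilon$ from the delayed system, and let $Y=X_{0-}+W$. Its density is at most $1$, so $\mathbb E(Y_t-L_t)^+\le\frac12(1-L_t)^2+\frac t2$. Optional stopping gives
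$$
\frac12=\int_0^t\mathfrak L\,dL+\mathbb E[Y_t;\tau>t]\le\int_0^t\mathfrak L\,dL+\frac{1-L_t^2}2+\frac t2,
$$
that is, $\int_0^t(L-\mathfrak L)\,dL\le t/2$.

Let $s_0>0$ be a median of $\kappa$, so that $L_t-\mathfrak L_t\ge\frac12(L_t-L_{t-s_0\varepsilon})$. Take $t=ks_0\varepsilon$, and let $\Delta_1,\dots,\Delta_k$ be the increments of $L$ over consecutive intervals of length $s_0\varepsilon$. Then
$$
\frac t2\ge\frac14\sum_j\Delta_j^2\ge\frac{L_t^2}{4k}.
$$
With $k=\lfloor(8s_0\varepsilon)^{-1/2}\rfloor$, this gives $L^\varepsilon_t\le\frac12$ at a time $t\ge c\sqrt\varepsilon$ when $\varepsilon$ is small. Hence $\int_0^T(1-L^\varepsilon_t)\,dt\ge c\sqrt\varepsilon$. ∎

## Appendix A Technical lemmas

We keep the notation of Section 4.1, and write $\|f\|_*^2=\int(1+y^2)f^2\,dy$.

**Lemma A.1.** For every flow, $Y_t$ has a density, and
$$
\int_0^T\big(\|u\|_*^2+\|u_y\|_*^2\big)\,dt\le C.
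$$
If $V$ is absolutely continuous on $(0,\infty)$ with $(1+x)V'\in L^2$, then also $\|u_y(t,\cdot)\|_{L^1}\le C$ for almost every $t$. The constants do not depend on the flow.

*Proof.* Let $\psi$ be smooth, bounded and non-increasing, with bounded derivatives, positive on $(-\infty,0)$ and zero elsewhere. Replace absorption by killing at rate $k=N\psi(y-z_t)$. The density of the killed process solves, on $\mathbb R$,
$$
\partial_tf=af_{yy}+pf_y+qf-kf,\qquad p=2a_y-\beta,\quad q=a_{yy}-\beta_y.
$$
Here $a\ge c$, the functions $a,a_y,p_y,q$ are bounded, and $|p|\le C(1+|y|)$. Only these bounds enter the estimates below. By approximation, we may therefore derive them for smooth bounded coefficients and smooth compactly supported data.

Testing with $(1+y^2)f$ and using $k\ge0$ gives
$$
\frac d{dt}\|f\|_*^2+c\|f_y\|_*^2\le C\|f\|_*^2.
$$
The case $N=0$ shows that $Y_t$ has a density. The derivative $v=f_y$ solves
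$$
\partial_tv=(av_y+qf)_y+pv_y+p_yv-kv-k_yf,
$$
and $-k_yf\ge0$. Testing with $-(1+y^2)v^-$ gives
$$
\frac d{dt}\|v^-\|_*^2\le C\big(\|v^-\|_*^2+\|f\|_*^2\big).
$$
Extending $V$ by zero creates only an upward jump. So under the additional hypothesis, $\|v^-\|_*$ is bounded at time zero, and hence on $[0,T]$. All these bounds are uniform in $N$.

The barrier is non-decreasing and $Y$ is non-degenerate, so $Y$ spends positive time strictly below the barrier immediately after $\tau$. Hence $f(t,\cdot)\to u(t,\cdot)$ weakly as $N\to\infty$ whenever $\mathbb P(\tau=t)=0$. The bounds pass to the limit by weak lower semicontinuity. Finally, $\int u_y\,dy=0$, so $\|u_y\|_{L^1}=2\|(u_y)^-\|_{L^1}\le C\|(u_y)^-\|_*$. ∎

**Lemma A.2.** In Step 2 of the proof of Proposition 4.2,
$$
Q_1+Q_2\le\frac{A(\tilde z)-A(z)}\alpha+C_\lambda K\sqrt\delta.
$$

*Proof.* We use (4.5) together with $\phi_y=\tilde u-u$, $g_y=1/\alpha-u$ and $u(z)=\tilde u(\tilde z)=0$. Since (4.5) persists when $\delta$ is increased, we may assume $\delta>0$. For $S=\operatorname{sgn}$ or $S=\mathbf 1_{(0,\infty)}$, Kato's inequality reads
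$$
\int_{y_1}^{y_2}S(f)(Af_y)_y\,dy\le\big[S(f)Af_y\big]_{y_1}^{y_2}.\tag{A.1}
$$
It follows by approximating $S$ pointwise by smooth non-decreasing functions and integrating by parts. In particular, $Q_1\le\operatorname{sgn}(\phi(\tilde z))\,(Au)(\tilde z)$.

Set $r=3\alpha\delta$, and call a quantity *negligible* if it is at most $C_\lambda K\sqrt\delta$. On an interval of length at most $r$, the oscillations of $u$ and $\tilde u$ sum to at most $K\sqrt r$. The integrals of $|(A\phi_y)_y|$, $|(Ag_y)_y|$ and $|A_y|/\alpha$ over such an interval are negligible. This proves the lemma when $\tilde z\le z+r$.

Suppose $\tilde z>z+r$, and put $\Pi=\mathbf 1_{\{g(\tilde z)>0\}}(Ag_y)(\tilde z)$. It suffices to prove, up to negligible terms, that
$$
Q_1+\Pi\le A(\tilde z)/\alpha\qquad\text{and}\qquad Q_2-\Pi\le-A(z)/\alpha.
$$

Consider the first inequality. If $g(\tilde z)>0$, it follows from $u+g_y=1/\alpha$. Otherwise $\Pi=0$ and $\phi(\tilde z)\le\delta$. If $\phi(\tilde z)\le0$, or if $u(\tilde z)\le1/\alpha+K\sqrt r$, the bound on $Q_1$ above suffices. In the remaining case $\phi_y\le-1/\alpha$ on $[\tilde z,\tilde z+r]$, so $\phi$ has a zero $y_1$ in that interval. Applying (A.1) on $(y_1,\infty)$ shows that $Q_1$ is negligible.

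Consider the second inequality. If $K\sqrt r\ge1/(2\alpha)$, then $A(z)/\alpha$ is negligible, and (A.1) gives $Q_2\le\Pi$ because $g(z)\le0$. Otherwise $g_y\ge1/(2\alpha)$ on $[z,z+r]$, so $g(z+r)\ge\delta/2>0$. Apply (A.1) on $(z+r,\tilde z)$. The integral over $(z,z+r)$ is negligible, and $(Ag_y)(z+r)$ differs from $(Ag_y)(z)=A(z)/\alpha$ by a negligible amount. ∎
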